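\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cy}{\mathsf{c}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\Sg}{\mathit{Sg}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\Mn}{\mathit{Mn}}
\newcommand{\Nr}{\mathit{Nr}}

\begin{document}

\title{On Strong Amalgamation and Superamalgamation in Varieties of Cylindric Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every dimension, a variety of cylindric algebras has the Strong Amalgamation Property if and only if it has the Superamalgamation Property. In each finite dimension there are only finitely many such varieties. In infinite dimensions we determine all of them, and no other variety has even the Amalgamation Property. This gives a negative answer to a problem of Pigozzi. It also corrects the positive answer published by S\'agi and Shelah: we show directly that their variety does not have the Strong Amalgamation Property.

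\medskip\noindent
{\em AMS Classification:} 03C40, 03G15.\\
{\em Keywords:} Cylindric Algebras, Amalgamation, Superamalgamation, Craig Interpolation, Beth Definability.
\end{abstract}

\section{Introduction}
\label{intro}

Craig's Interpolation Theorem has a weak form, which concerns the consequence relation, and a strong form, which concerns valid implications. First Order Logic satisfies both. For its fragments and their axiomatic extensions one may ask how far apart the two forms can be, and whether Beth's Definability Theorem closes the gap.

These questions can be put algebraically. Let $CA_\alpha$ be the class of cylindric algebras of dimension $\alpha$, and let $RCA_\alpha$ be the class of representable ones. For the logic associated with a subvariety of $CA_\alpha$, weak interpolation corresponds to the Amalgamation Property ($AP$), weak interpolation together with Beth definability corresponds to the Strong Amalgamation Property ($SAP$), and strong interpolation corresponds to the Superamalgamation Property ($SUPAP$); see \cite{ans}, \cite{kmpt} and \cite{pigo}. These correspondences motivate our results, but the proofs do not use them.

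Pigozzi's problem (Remark 2.1.21 of \cite{pigo}), in the form considered by S\'agi and Shelah \cite{ss}, asks for a variety of representable cylindric algebras with $SAP$ and without $SUPAP$. The main theorem of \cite{ss}, Theorem 5.3 there, asserts that for each finite $n\ge3$ a certain variety $U_n\subseteq RCA_n$ is an example. Later work, for instance \cite{sayed}, quotes this as the solution. However, the assertion is false. In the algebra generating $U_n$ a distinguished unary relation is unique up to complementation, so the partition it induces is implicitly definable, although it cannot be defined from equality. Theorem \ref{unthm} gives the short verification.

We prove that the problem has the opposite answer. By our main result, Theorem \ref{mainthm}, {\em $SAP$ and $SUPAP$ are equivalent for every subvariety of $CA_\alpha$}, for all finite and infinite $\alpha$ and without assuming representability. For finite $\alpha$ only finitely many subvarieties have these properties. For infinite $\alpha$ both are equivalent to $AP$, and they hold exactly when the variety imposes a finite bound on the number of individuals. What survives from the assertion of \cite{ss} is the separation of $AP$ from $SUPAP$, and we give an example of this in every finite dimension $n\ge2$.

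The closest earlier results are the following. Comer \cite{comer} showed that $RCA_n$ fails $AP$ for $2\le n<\omega$. Pigozzi \cite{pigo} showed that for infinite $\alpha$ no class between $RCA_\alpha$ and $CA_\alpha$ has $AP$. Theorem \ref{infneg} extends this to all varieties without a finite bound, and it uses his idea of comparing one-element sections of a relation with larger ones. The positive half of our infinite dimensional result, Theorem \ref{infpos}, is essentially known. Madar\'asz and Sayed Ahmed \cite{msa} superamalgamated algebras of positive characteristic, and N\'emeti \cite{nemeti} showed that each positive characteristic gives a minimal variety (see also \cite{an}). We prove it in the form we need. For modal algebras $SAP$ and $SUPAP$ do differ \cite{maksi91}. Our finiteness theorem is an analogue of Maksimova's theorem for Heyting algebras \cite{maksi77}. Among our tools, splitting of atoms is a classical technique (see \cite{andreka}, \cite{hmt1}), and Galois theory of cylindric algebras goes back to Comer \cite{galois}.

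Section \ref{prelim} contains definitions and three elementary lemmas. In Section \ref{amal} we show that, in finite dimensions, $AP$ bounds the number of relations of the least nontrivial arity. In Section \ref{defin} we combine this bound with definability and settle the finite dimensional case. Section \ref{inf} treats infinite dimensions. In Section \ref{conseq} we examine $U_n$, give the replacement example and deduce the main theorem.

Our notation is as follows. We have $n=\{0,\dots,n-1\}$, and ${}^XY$ is the set of functions from $X$ to $Y$. The sequence $s(i/r)$ is $s$ with its value at $i$ changed to $r$. Algebras are not distinguished from their universes. The Boolean operations are $+,\cdot,-$, and $\oplus$ is symmetric difference. $\Sg(X)$ is the subalgebra generated by $X$, and $\Mn(A)$ is the least subalgebra of $A$. Simple algebras are nontrivial.

\section{Cylindric Algebras and Their Amalgams}
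\label{prelim}

Cylindrifications and diagonal elements are denoted by $\cy_i$ and $\dg_{ij}$. An element $x$ is {\em $i$-closed} if $\cy_ix=x$. For $i\ne j$ and finite $\Gamma\subseteq\alpha$ put
\[
\su^i_jx=\cy_i(\dg_{ij}\cdot x),\qquad
\delta_\Gamma=\prod\{-\dg_{ij}: i,j\in\Gamma,\ i\ne j\},
\]
and let $\cy_{(\Gamma)}$ be the composition of the $\cy_i$ with $i\in\Gamma$. Thus $\delta_k=0$ holds in a set algebra iff its base has fewer than $k$ elements. We use the following standard facts from \cite{hmt1} and \cite{hmt2}.

\begin{itemize}
\item[(F1)] The map $\su^i_j$ is a Boolean endomorphism, it commutes with $\cy_t$ for $t\ne i,j$, and $\dg_{ij}\cdot\su^i_jx=\dg_{ij}\cdot x$. If $x$ is $j$-closed, then $\cy_j\su^i_jx=\cy_ix$ and $\su^j_i\su^i_jx=x$.

\item[(F2)] For finite $n$, each member of $CA_n$ is a subdirect product of simple algebras. A nontrivial member is simple iff $\cy_{(n)}x=1$ for all $x\ne0$.

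\item[(F3)] Minimal cylindric algebras are representable. Hence an equation without variables which holds in all set algebras holds in $CA_\alpha$. Let $1\le n<\omega$, let $A\in CA_n$ be simple, and call the largest $k\le n$ with $\delta_k\ne0$ the {\em rank} of $A$. Then $\Mn(A)$ is isomorphic to the algebra of $n$-ary relations definable from equality on a $k$-element set.

\item[(F4)] Call the Boolean ultrafilters of $A\in CA_\alpha$ {\em points}, and identify each element with the set of points containing it. There are commuting equivalence relations $T_i$ on the points, whose classes we call {\em $i$-lines}, such that $\cy_ix$ is the union of the $i$-lines meeting $x$. For $j\ne i$, each $i$-line has exactly one point in $\dg_{ij}$. If $A\in CA_n$ is simple and $n$ is finite, then $T_0\circ\dots\circ T_{n-1}$ relates any two points.

\item[(F5)] If $\alpha$ is infinite, $A\in CA_\alpha$ and $\delta_k=0$ in $A$ for some $k<\omega$, then $A$ is representable, that is, it embeds into a product of set algebras. (Such an $A$ is a finite product of algebras of positive characteristic; see Section 2.6 of \cite{hmt1} and Section 3.2 of \cite{hmt2}.)
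\end{itemize}

\begin{definition}
Let $V\subseteq CA_\alpha$ be a variety. A {\em span} $A\subseteq B,C$ consists of $B,C\in V$ and a common subalgebra $A$. A {\em cocone} is a pair of homomorphisms $f:B\to D$, $g:C\to D$ which agree on $A$, where $D\in V$. It is an {\em amalgam} if $f$ and $g$ are injective.

$V$ has $AP$ if every span has an amalgam. It has $SAP$ if the amalgam can be chosen with $f[B]\cap g[C]=f[A]$. It has $SUPAP$ if the amalgam can be chosen so that $f(b)\le g(c)$ implies $b\le a\le c$ for some $a\in A$.
\end{definition}

By complementation the last condition is symmetric in $B$ and $C$, so $SUPAP$ implies $SAP$. We will mostly apply $AP$ in the following form.
\begin{itemize}
\item[$(\dagger)$] Every isomorphism between two subalgebras of $A\in V$ extends to an embedding $f:A\to D$, where $A\subseteq D\in V$.
\end{itemize}
If the dimension is finite and $A$ is simple, we can take $D$ simple by passing to a simple quotient.

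Given a span, call $b\in B$ and $c\in C$ {\em inseparable} if no $a\in A$ satisfies $b\le a$ and $a\cdot c=0$. A cocone {\em joins} $b$ and $c$ if $f(b)\cdot g(c)\ne0$.

\begin{lemma}
\label{criterion}
(1) The elements $b,c$ are inseparable iff there are ultrafilters $u\ni b$ of $B$ and $v\ni c$ of $C$ with $u\cap A=v\cap A$.

(2) If every inseparable pair in every span is joined by some cocone, then $V$ has $SUPAP$.

(3) In finite dimensions it suffices to check the hypothesis of (2) for spans of simple algebras. Moreover, $V$ has $AP$ iff every span of simple algebras has a simple amalgam.
\end{lemma}

\begin{proof}
(1) If $b,c$ are inseparable, then $\{a\in A:a\ge b\}\cup\{a\in A:a\ge c\}$ extends to an ultrafilter of $A$. Every member of this ultrafilter meets $b$ and meets $c$, so it extends to suitable $u$ and $v$. The converse is clear.

(2) Choose a joining cocone for each inseparable pair, and let $f,g$ be their product. If $b\ne0$, then $b,1$ are inseparable, so $f(b)\ne0$. Thus $f$ is injective, and similarly so is $g$. If $f(b)\le g(c)$, then $b,-c$ are not inseparable, which gives $a\in A$ with $b\le a\le c$.

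(3) Take $u,v$ as in (1). The ideals $\{y\in B:\cy_{(n)}y\notin u\}$ and $\{y\in C:\cy_{(n)}y\notin v\}$ have simple quotients and the same intersection with $A$. Factoring by them gives a span of simple algebras. The images of $u,v$ show that the images of $b,c$ are inseparable. A cocone of the new span induces one of the old span, and the first claim follows.

If simple spans have amalgams, the same construction gives, for each nonzero element of $B$ or $C$, a cocone which does not send it to $0$. The product of these cocones is an amalgam. Conversely, a simple quotient of an amalgam of simple algebras is again an amalgam.
\end{proof}

We say that $x$ {\em splits} $e$ if $0<x<e$ and $\cy_ix=\cy_i(e-x)=\cy_ie$ for all $i$.

\begin{lemma}
\label{split}
Let $S$ be a subalgebra of $A$, let $e$ be an atom of $S$, and suppose that $x,x'\in A$ both split $e$. Then there is an isomorphism $\Sg(S\cup\{x\})\to\Sg(S\cup\{x'\})$ which fixes $S$ pointwise and sends $x$ to $x'$.
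\end{lemma}

\begin{proof}
Each element of the Boolean algebra generated by $S\cup\{x\}$ is uniquely of the form $a+y$, where $a\in S$, $a\cdot e=0$ and $y\in\{0,x,e-x,e\}$. For $y\ne0$ we have $\cy_i(a+y)=\cy_ia+\cy_ie\in S$. So this Boolean algebra is $\Sg(S\cup\{x\})$, and replacing $x$ by $x'$ preserves all operations.
\end{proof}

\begin{lemma}
\label{func}
Suppose that $i\ne j$, that $p$ and $a$ are $j$-closed, and that $p\cdot\su^i_jp\le\dg_{ij}$. Then $p\cdot\cy_i(p\cdot a)\le a$.
\end{lemma}

\begin{proof}
By (F1),
\[
p\cdot\cy_i(p\cdot a)=\cy_j(p\cdot\su^i_jp\cdot\su^i_ja)\le\cy_j(\dg_{ij}\cdot\su^i_ja)=\cy_j(\dg_{ij}\cdot a)\le a.\qedhere
\]
\end{proof}

\section{Amalgamation}
\label{amal}

In this section and the next, $1\le n<\omega$ and $\delta=\delta_n$. For $A\in CA_n$ and $\Gamma\subseteq n$ let
\[
\Nr_\Gamma A=\{a\in A:\cy_ia=a\mbox{ for all }i\in n\setminus\Gamma\},\qquad
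Q_\Gamma(A)=\{a\in\Nr_\Gamma A:a\le\delta_\Gamma\}.
\]
So $Q_m(A)$ is a Boolean algebra with unit $\delta_m$. In a set algebra it consists of the $m$-ary relations which contain only injective tuples. If $i\in\Gamma$ and $j\notin\Gamma$, then by (F1) the map $\su^i_j$ carries $\Nr_\Gamma A$ and $Q_\Gamma(A)$ bijectively onto the corresponding sets for $(\Gamma\setminus\{i\})\cup\{j\}$. Hence their sizes depend only on $|\Gamma|$.

With $m$ fixed and $b\in Q_m(A)$, let $\#_Ab\in\omega\cup\{\infty\}$ be the supremum of the sizes of finite families of pairwise disjoint nonzero elements of $Q_m(A)$ below $b$. This quantity is additive on disjoint sums and does not decrease when $A$ is extended. If $\#_Ab\ge rk$ with $r,k\ge1$, then $b$ can be partitioned in $Q_m(A)$ into $r$ parts, each with $\#_A\ge k$.

\begin{lemma}
\label{hit}
Let $A\in CA_n$ be simple of rank $n$, let $j<m\le t<n$, and assume $|Q_{m-1}(A)|=2$. Let $0\ne b\in Q_m(A)$.

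(1) $\cy_jb=\cy_t\su^j_tb=\delta_{m\setminus\{j\}}$.

(2) If $\#_Ab\ge n$, then every $j$-line meeting $\delta$ meets $\delta\cdot b$, and every $t$-line meeting $\delta$ meets $\delta\cdot\su^j_tb$.

(3) If $\#_Ab\ge n$, then two $j$-closed elements which agree on $\delta\cdot b$ agree on $\delta$.
\end{lemma}

\begin{proof}
The element $\cy_jb$ is a nonzero member of the two-element algebra $Q_{m\setminus\{j\}}(A)$. With (F1) this gives (1).

An $i$-line meeting $\delta$ is contained in $\delta_{n\setminus\{i\}}$, so by (F4) it has at most $n-1$ points outside $\delta$. Take $n$ disjoint nonzero members of $Q_m(A)$ below $b$. By (1), each of them meets any $j$-line that meets $\delta$, so one of them meets it inside $\delta$. The same argument applies to their images under $\su^j_t$ and to $t$-lines. This proves (2).

Finally, (3) follows from (2), since a $j$-closed element is a union of $j$-lines.
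\end{proof}

The next theorem is the main step. By Lemma \ref{split}, $AP$ allows us to identify any two elements which split $\delta$. If $Q_m(A)$ is large, we can build one such element from only $2m$ patterns, in the manner of the addressing function of Boolean complexity theory. We then build another which cannot be put in this form in any extension.

\begin{theorem}
\label{bound}
Let $V\subseteq CA_n$ be a variety with $AP$, and let $K$ be the class of its simple members of rank $n$. Let $1\le m<n$ and assume $|Q_{m-1}(A)|=2$ for all $A\in K$. Put $\mu=m(2m+1)$. Then for every $A\in K$ the algebra $Q_m(A)$ is finite, with fewer than $(2m+1)\,n\,(2\mu)^{\mu+1}$ atoms.
\end{theorem}

\begin{proof}
Otherwise, for some $A\in K$ there is a partition $\delta_m=p_0+\dots+p_{2m}$ in $Q_m(A)$ with $\#_Ap_l\ge n(2\mu)^{\mu+1}$ for all $l$. For $j<m$ and $p\in Q_m(A)$ define
\[
y_j(p)=\bigoplus_{m\le t<n}\su^j_tp .
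\]
This element is $j$-closed.

Call $w$ {\em balanced} if, for $m\le t<n$, every $t$-line meeting $\delta$ meets both $\delta\cdot w$ and $\delta-w$. If $p$ is the sum of one or two of the $p_l$, then $y_j(p)$ is balanced. Indeed, along a $t$-line all summands other than $\su^j_tp$ are constant. Since $2m+1\ge3$, Lemma \ref{hit}(2) applies to both $p$ and $\delta_m-p$, so $\su^j_tp$ takes both values on the part of the line inside $\delta$.

Put $z_l=y_0(p_l)$ for $l\le2m$. For $l\ne l'$ the element $z_l\oplus z_{l'}=y_0(p_l+p_{l'})$ is balanced, so it meets $\delta$. By Lemma \ref{hit}(3),
\begin{equation}
\label{distinct}
\mbox{if $l\ne l'$ and $\#_Ab\ge n$, then $z_l$ and $z_{l'}$ do not agree on $\delta\cdot b$.}
\end{equation}
All of this remains true in every extension of $A$ belonging to $K$.

For such an extension $A'$ and $b\in Q_m(A')$, let $I(A',b)$ be the set of pairs $(l,j)\in(2m+1)\times m$ such that $z_l$ agrees on $\delta\cdot b$ with some $j$-closed element of $A'$. This set has at most $\mu$ members. It can only grow when $A'$ is extended or $b$ is decreased. Call $(A',b)$ {\em admissible} if
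\[
b\le p_{2m}\quad\mbox{and}\quad\#_{A'}b\ge n(2\mu)^{\mu+1-|I(A',b)|}.
\]
The pair $(A,p_{2m})$ is admissible. Choose an admissible pair with $|I(A',b)|$ as large as possible, and rename $A'$ as $A$. Write $I=I(A,b)$ and $k=n(2\mu)^{\mu-|I|}\ge n$. Since $\#_Ab\ge(2m+1)\cdot2mk$, there is a partition $b=b_0+\dots+b_{2m}$ in $Q_m(A)$ with $\#_Ab_l\ge2mk$.

For $j<m$ put $w_{2j}=y_j(p_0)$ and $w_{2j+1}=-y_j(p_0)$. Put $q_0=p_0+p_{2m}$, and $q_h=p_h$ for $0<h<2m$. Define
\[
x=\delta\cdot\sum_{h<2m}q_h\cdot w_h,\qquad
x'=(x-b)+\delta\cdot\sum_{l\le2m}b_l\cdot z_l .
\]
We claim that both elements split $\delta$. Let $L$ be an $i$-line meeting $\delta$. If $i\ge m$, then the members of $Q_m(A)$ are constant on $L$, so each of $x,x'$ agrees on $L\cap\delta$ with a balanced element. If $i<m$, then $y_i(p_0)$ is constant on $L$. By Lemma \ref{hit}(2), $L\cap\delta$ has a point in $p_{2i}$ and a point in $p_{2i+1}$. Exactly one of these two points lies in $x$. Neither lies in $b$, so the same holds for $x'$. This proves the claim.

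By (F3), $\delta$ is an atom of $\Mn(A)$. So Lemma \ref{split} and $(\dagger)$ give an extension $D\in K$ of $A$ and an embedding $f:A\to D$ with $f(x)=x'$. That is,
\[
x'=\delta\cdot\sum_{h<2m}f(q_h)\cdot f(w_h).
\]
The elements $f(q_h)$ partition $\delta_m$ in $Q_m(D)$. Hence for each $l\le2m$ there is $h<2m$ with $\#_D(b_l\cdot f(q_h))\ge k$. Some $h$ serves for two different indices $l,l'$. Put $j=\lfloor h/2\rfloor$ and $w=f(w_h)$, so that $w$ is $j$-closed.

Let $b^*=b_l\cdot f(q_h)$. The two expressions for $x'$ show that $z_l$ agrees with $w$ on $\delta\cdot b^*$. Thus $I(D,b^*)\supseteq I\cup\{(l,j)\}$. If $(l,j)\notin I$, then $(D,b^*)$ is admissible, because $\#_Db^*\ge k$, and this contradicts the maximality of $|I|$. So $z_l$ agrees on all of $\delta\cdot b$ with some $j$-closed $w^*\in A$. Now $w$ and $w^*$ agree on $\delta\cdot b^*$, and hence on $\delta$, by Lemma \ref{hit}(3) applied in $D$. Therefore $z_l$ agrees with $w$ on $\delta\cdot b$. The same argument applies to $z_{l'}$, contradicting (\ref{distinct}).
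\end{proof}

\section{Definability}
\label{defin}

Besides $AP$, we need only one consequence of $SAP$. It is the algebraic form of Beth's theorem.

\begin{lemma}
\label{beth}
Let $V\subseteq CA_n$ be a variety with $SAP$, let $A\subseteq B\in V$ and let $b\in B$. Suppose that $f(b)=g(b)$ whenever $f,g$ are homomorphisms from $B$ into a simple member of $V$ which agree on $A$. Then $b\in A$.
\end{lemma}

\begin{proof}
Let $f,g:B\to D$ be a strong amalgam of the span $A\subseteq B,B$. The elements $f(b)$ and $g(b)$ coincide in every simple quotient of $D$, so they are equal by (F2). Hence $f(b)\in f[A]$.
\end{proof}

\begin{definition}
The {\em skeleton} $\Sk(A)$ of $A\in CA_n$ is the Boolean subalgebra generated by the diagonal elements and all elements $\cy_ia$, where $i<n$ and $a\in A$.
\end{definition}

The skeleton is a subalgebra, $\Sk(\Sk(A))=\Sk(A)$, and embeddings map skeletons into skeletons. If $S$ is a subalgebra of $A$ containing $\Sk(A)$ and $e$ is an atom of $S$, then
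\begin{equation}
\label{full}
\cy_iy=\cy_ie\quad\mbox{whenever }0<y\le e,
\end{equation}
because $\cy_iy$ belongs to $S$ and meets $e$. In particular, every $y$ with $0<y<e$ splits $e$.

\begin{lemma}
\label{small}
A simple $A\in CA_n$ of rank $k<n$ has at most $n^n$ points.
\end{lemma}

\begin{proof}
By (F4) it suffices to show that every line has at most $n$ points. The {\em kernel} of a point is the set of pairs $(i,j)$ such that the point lies in $\dg_{ij}$. By (F3) it is an equivalence relation with at most $k$ classes. Its restriction to $n\setminus\{i\}$ is constant along an $i$-line $L$. Let $\kappa(L)$ be the number of classes of this restriction. We use downward induction on $\kappa(L)$.

If $\kappa(L)=k$, then each point of $L$ lies in some $\dg_{ij}$ with $j\ne i$, so $|L|<n$.

Let $\kappa(L)<k$. Since $k\le n-1$, we have $L\subseteq\dg_{jl}$ for some distinct $j,l\ne i$. Fix a point of $L$. By (F3) it lies in $\cy_j\prod_{t\ne i,j}-\dg_{jt}$, so its $j$-line contains a point outside all $\dg_{jt}$ with $t\ne i,j$. The $i$-line $L'$ through this new point has $\kappa(L')=\kappa(L)+1$. As $T_i$ and $T_j$ commute, the $j$-line through any point of $L$ meets $L'$. These $j$-lines are distinct, since $L\subseteq\dg_{jl}$. So $|L|\le|L'|\le n$.
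\end{proof}

\begin{theorem}
\label{skel}
There is a number $N$, depending only on $n$, such that $|\Sk(A)|\le N$ for every simple member $A$ of a variety $V\subseteq CA_n$ with $SAP$. Every such variety is locally finite (its finitely generated members are finite).
\end{theorem}

\begin{proof}
By Lemma \ref{small} we need only consider the class $K$ of simple members of $V$ of rank $n$. It suffices to bound $|\Nr_{n-1}A|$, which is the number of $i$-closed elements for each $i$. We have $|\Nr_0A|=2$. For $1\le t<n$ and $a\in\Nr_tA$,
\[
a=a\cdot\delta_t+\sum_{i<j<t}\dg_{ij}\cdot\su^i_ja,
\]
where $\su^i_ja\in\Nr_{t\setminus\{i\}}A$. Consequently
\begin{equation}
\label{count}
|\Nr_tA|\le|Q_t(A)|\cdot|\Nr_{t-1}A|^{t^2}.
\end{equation}
If $|Q_t(A)|=2$ for all $t<n$ and all $A\in K$, this gives the bound.

Otherwise let $m$ be least such that $|Q_m(A)|>2$ for some $A\in K$. Then $1\le m<n$. By Theorem \ref{bound}, the number of atoms of $Q_m(A)$ attains a maximum $r\ge2$ on $K$, and $r$ is bounded in terms of $n$. The members of $K$ have isomorphic minimal subalgebras, so by $AP$ any two of them embed into a third. Hence it suffices to treat those $A\in K$ for which $Q_m(A)$ has exactly $r$ atoms, say $p_1,\dots,p_r$. Put $j=n-1$, $\Gamma=m\cup\{j\}$ and
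\[
e=\sum_{l=1}^rp_l\cdot\su^0_jp_l\ \in\Nr_\Gamma A .
\]
A homomorphism from $A$ into a simple $D\in V$ is injective, and by the maximality of $r$ it maps $\{p_1,\dots,p_r\}$ onto the set of atoms of $Q_m(D)$. So the image of $e$ does not depend on the homomorphism. By Lemma \ref{beth}, $e\in\Mn(A)$. It follows from (F3) that either $\delta_\Gamma\le e$ or $\delta_\Gamma\cdot e=0$.

Consider $y=p_1\cdot\su^0_jp_2$. By Lemma \ref{hit}(1), $\cy_jy=p_1\ne0$. Also, $y$ is disjoint from $e$ and from $\dg_{0j}$. Since
\[
(\delta_m\cdot\su^0_j\delta_m)-\dg_{0j}=\delta_\Gamma ,
\]
we get $0\ne y\le\delta_\Gamma-e$. Thus $\delta_\Gamma\cdot e=0$, and the same identity gives $e\le\dg_{0j}$.

So Lemma \ref{func} applies to each $p_l$. If $m\le t<n$ and $a\in Q_t(A)$, then $a$ is $j$-closed and $a\le\delta_m$, whence
\[
a=\sum_{l=1}^rp_l\cdot\cy_0(p_l\cdot a),\qquad\cy_0(p_l\cdot a)\in\Nr_{t\setminus\{0\}}A .
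\]
Therefore $|Q_t(A)|\le|\Nr_{t-1}A|^r$ for $m\le t<n$, while $|Q_t(A)|=2$ for $t<m$. Together with (\ref{count}), this bounds $|\Nr_{n-1}A|$ in terms of $n$.

Finally, a simple member of $V$ with $d$ generators is generated as a Boolean algebra by these generators and its skeleton. So for finite $d$ there are only finitely many such algebras up to isomorphism, and all are finite. By (F2), the free algebra of $V$ on $d$ generators is finite.
\end{proof}

\begin{theorem}
\label{finsup}
Every variety $V\subseteq CA_n$ with $SAP$ has $SUPAP$.
\end{theorem}

\begin{proof}
By Lemma \ref{criterion} it suffices to join an inseparable pair $b,c$ in a span $A\subseteq B,C$ of simple algebras. We may assume that $A$ is finite. Indeed, a joining cocone is a model of the equations of $V$, the positive diagrams of $B$ and $C$, the equations identifying the two copies of each element of $A$, and the sentence $b\cdot c\ne0$. By local finiteness, finitely many identifications involve only a finite subalgebra of $A$, over which $b,c$ are still inseparable. So the general case follows by compactness.

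By $AP$ and Theorem \ref{skel}, choose a simple amalgam $D$ with skeleton of the largest possible size, and regard $B,C$ as subalgebras of $D$. Any embedding of $D$ into a simple $E\in V$ then maps $\Sk(D)$ onto $\Sk(E)$. Let $S=\Sg(A\cup\Sk(D))$. This algebra is finite. Let $G$ be the group of its automorphisms which fix $A$ pointwise.

If two embeddings $f,g$ of $D$ into a simple $E\in V$ agree on $A$, then $f[S]=g[S]$, and $g^{-1}f$ restricts to a member of $G$. So by Lemma \ref{beth} every element of $S$ fixed by $G$ belongs to $A$.

Let $b^+$ be the sum of the atoms of $S$ which meet $b$. Then $\sum_{\sigma\in G}\sigma(b^+)$ belongs to $A$ and lies above $b$. By inseparability it meets $c$. Hence there are an atom $e$ of $S$ and $\sigma\in G$ with $b\cdot e\ne0$ and $c\cdot\sigma(e)\ne0$.

By $(\dagger)$, extend $\sigma$ to an embedding $f:D\to E$, where $E\in V$ is a simple extension of $D$. Then $\Sk(E)\subseteq S$, and
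\[
y=f(b\cdot e),\qquad z=c\cdot\sigma(e)
\]
are nonzero elements below the atom $\sigma(e)$ of $S$. If $y\cdot z\ne0$, then $f|_B$ and the inclusion of $C$ join $b$ and $c$. Otherwise both $y$ and $z$ split $\sigma(e)$, by (\ref{full}). Lemma \ref{split} and $(\dagger)$ give an embedding $f'$ of $E$ into an extension of $E$ in $V$ which fixes $S$ pointwise and sends $y$ to $z$. Then $(f'f)|_B$ and the inclusion of $C$ agree on $A$, and $f'f(b)\cdot c\ge z\ne0$.
\end{proof}

\begin{theorem}
\label{finmany}
Only finitely many subvarieties of $CA_n$ have $SAP$.
\end{theorem}

\begin{proof}
Such a variety $V$ is locally finite, so it is determined by its finite simple members. Fix $k\le n$, and suppose that the class $K$ of finite simple members of rank $k$ is nonempty. We show that there are only finitely many possibilities for $K$.

By $AP$ and local finiteness, spans in $K$ have amalgams in $K$. In particular, by (F3), any two members of $K$ embed into a third. Let $S$ be a largest skeleton of a member of $K$. Every member of $K$ embeds into some $E\in K$ with $S\subseteq E$, and then $\Sk(E)=S$.

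For a finite $E\in CA_n$ with skeleton $S$ and an atom $e$ of $S$, let $\nu_e(E)$ be the number of atoms of $E$ below $e$. If $E,E'$ are two such algebras and $\nu_e(E)\le\nu_e(E')$ for all $e$, then there is a Boolean embedding $E\to E'$ over $S$. By (\ref{full}) it is a cylindric embedding. Put
\[
\nu_e=\sup\{\nu_e(E):S\subseteq E\in K\}.
\]
Amalgamating over $S$, we see that $K$ consists exactly of the algebras embeddable into some finite $E\in CA_n$ with skeleton $S$ and with $\nu_e(E)\le\nu_e$ for all $e$.

As $|S|\le N$, it remains to check that $\nu_e\in\{1,2,\infty\}$. Suppose $3\le\nu_e<\infty$. Choose $E\in K$ attaining $\nu_e$, and an atom $y\le e$ of $E$. Both $y$ and $e-y$ split $e$. So there are an extension $E'\in K$ of $E$ and an embedding $f:E\to E'$ with $f(e-y)=y$. Each of $y$ and $e-y$ then lies above at least $\nu_e-1$ atoms of $E'$. This gives $\nu_e(E')\ge2\nu_e-2>\nu_e$, a contradiction.
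\end{proof}

\section{Infinite Dimensions}
\label{inf}

In this section $\alpha$ is infinite. For a nonempty set $U$, let $M(U)$ be the minimal $\alpha$-dimensional set algebra with base $U$. For finite $\Gamma\subseteq\alpha$, let $F_\Gamma(U)$ be the algebra of subsets of ${}^\Gamma U$ which are definable from equality {\em with parameters}. Its operations are the Boolean ones and $\cy_i,\dg_{ij}$ for $i,j\in\Gamma$. The next lemma uses spare coordinates as parameters, a device known from the study of minimal algebras (cf.\ \cite{nemeti}).

\begin{lemma}
\label{param}
If an equation holds in $M(U)$ and all its indices lie in $\Gamma$, then it holds in $F_\Gamma(U)$.
\end{lemma}

\begin{proof}
Given finitely many elements of $F_\Gamma(U)$, choose $p\in{}^{\alpha\setminus\Gamma}U$ whose range contains their parameters. The map $y\mapsto\{s\in{}^\Gamma U:s\cup p\in y\}$ from $M(U)$ to $F_\Gamma(U)$ preserves the operations in question, and its range contains the given elements.
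\end{proof}

\begin{theorem}
\label{infneg}
If a variety $V\subseteq CA_\alpha$ satisfies none of the equations $\delta_k=0$, $k<\omega$, then it does not have $AP$.
\end{theorem}

\begin{proof}
Let $U=\alpha\times\mathbb Z_3$. First we check that $M(U)\in V$. Let $\tau$ be a term without variables which is nonzero in $M(U)$, let $\Gamma$ be its set of indices, and put $k=|\Gamma|$. By quantifier elimination for equality, $\tau$ is nonzero on every base with at least $k$ elements. So $\delta_k\le\cy_{(\Gamma)}\tau$ holds in all set algebras, and by (F3) it holds in $V$. Hence $\tau=0$ is not valid in $V$. It follows that $M(U)$ is a homomorphic image of the free algebra of $V$ on no generators.

Fix a finite $\Gamma$ with $\{0,1\}\subseteq\Gamma\subseteq\alpha$. In $F_\Gamma(U)$, let $e$ be the set of all $s$ such that $s(i)\in\{i\}\times\mathbb Z_3$ for every $i\in\Gamma$. Let $x$ consist of those $s\in e$ for which the second components of the $s(i)$ have sum $0$. Put
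\[
y=e-x,\qquad p_l=\{s:s(0)=(0,l)\}\quad(l\in\mathbb Z_3),\qquad w=\cy_0(p_0\cdot x).
\]
If one coordinate of a member of $e$ is varied within $e$, then one of the three resulting sequences lies in $x$ and two lie in $y$. So $x$ and $y$ split $e$, and we have
\begin{itemize}
\item[(a)] the $p_l$ are pairwise disjoint and $1$-closed, and $p_0\cdot\su^0_1p_0\le\dg_{01}$;
\item[(b)] $0\ne w=\cy_0w\le\cy_0e$ and $w\cdot x\le p_0$;
\item[(c)] $\cy_0e=\sum_{l\ne l'}\cy_0(y\cdot p_l)\cdot\cy_0(y\cdot p_{l'})$.
\end{itemize}
The element $e$ is an atom of $\Sg(\{e\})$, since it is a single orbit of the group of permutations of $U$ preserving each $\{i\}\times\mathbb Z_3$. By Lemma \ref{split}, $\Sg(\{e,x\})$ has an automorphism which fixes $e$ and sends $x$ to $y$.

Expand $F_\Gamma(U)$ to the type of $CA_\alpha$ by interpreting the missing cylindrifications as the identity and the missing diagonals as $1$. Let $F$ be the ultraproduct of these algebras over an ultrafilter containing $\{\Gamma:i\in\Gamma\}$ for every $i<\alpha$. By Lemma \ref{param}, $F$ satisfies all equations of $M(U)$, so $F\in V$. In $F$ we obtain elements $e,x,y,p_l,w$ satisfying (a)--(c), and an automorphism $\sigma$ of a subalgebra with $\sigma(e)=e$ and $\sigma(x)=y$.

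Suppose that $V$ has $AP$. By $(\dagger)$, extend $\sigma$ to an embedding $f:F\to D$, where $F\subseteq D\in V$. Put $w'=f(w)$ and $p'=f(p_0)$. By (b), $0\ne w'=\cy_0w'\le\cy_0e$ and $w'\cdot y\le p'$. By (c), there are $l\ne l'$ such that
\begin{align*}
0&\ne w'\cdot\cy_0(y\cdot p_l)\cdot\cy_0(y\cdot p_{l'})\le\cy_0(p'\cdot p_l)\cdot\cy_0(p'\cdot p_{l'})\\
&=\cy_0\bigl(p_{l'}\cdot p'\cdot\cy_0(p'\cdot p_l)\bigr).
\end{align*}
By (a) and Lemma \ref{func}, the last element lies below $\cy_0(p_{l'}\cdot p_l)=0$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{infpos}
If a variety $V\subseteq CA_\alpha$ satisfies $\delta_k=0$ for some $k<\omega$, then it has $SUPAP$.
\end{theorem}

\begin{proof}
For a finite set $U$ and $p\in{}^\alpha U$, let $W(U,p)$ be the set of members of ${}^\alpha U$ which differ from $p$ at finitely many places. Its power set is a cylindric algebra under the usual operations. We claim that for each ultrafilter $u$ of an algebra $B\in V$ there are such a set $W=W(U,p)$ and a homomorphism $h:B\to\mathcal P(W)$ with $u=\{y:p\in h(y)\}$.

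By (F5), for each $a\in u$ there are a homomorphism $h_a:B\to\mathcal P({}^\alpha U_a)$ and a sequence $p_a\in h_a(a)$. As $\delta_k=0$, we may take $U_a\in\{1,\dots,k-1\}$. Choose an ultrafilter on the set $u$ containing $\{a\in u:a\le y\}$ for every $y\in u$. With respect to it, almost all $U_a$ are equal to one set $U$. Let $p(i)$ be the value of $p_a(i)$ for almost all $a$. For $s\in W(U,p)$, let $s[a]$ agree with $s$ where $s$ differs from $p$, and with $p_a$ elsewhere. Put
\[
h(y)=\{s\in W(U,p):s[a]\in h_a(y)\mbox{ for almost all }a\}.
\]
For fixed $s$, $i$ and $r\in U$, almost all $a$ satisfy $s[a](i)=s(i)$ and $s(i/r)[a]=s[a](i/r)$. Since $U$ is finite, it follows that $h$ is a homomorphism. Also $p\in h(y)$ for every $y\in u$, which proves the claim.

Moreover, $\mathcal P(W)\in V$. Its minimal subalgebra lies in $h[B]$ and is isomorphic to $M(U)$, so $M(U)\in V$. Its reduct to a finite set $\Gamma$ of indices is a direct power of $\mathcal P({}^\Gamma U)=F_\Gamma(U)$, so Lemma \ref{param} applies.

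Now let $b,c$ be inseparable in a span $A\subseteq B,C$, and take $u,v$ as in Lemma \ref{criterion}(1). The claim gives $h:B\to\mathcal P(W)$ for $u$ and $h':C\to\mathcal P(W')$ for $v$, where $W=W(U,p)$ and $W'=W(U',p')$. For $s\in W$ and $s'\in W'$, write $s\equiv s'$ if
\[
s\in h(a)\iff s'\in h'(a)\qquad\mbox{for all }a\in A.
\]
Then $p\equiv p'$, and the elements $\cy_{(l)}\delta_l$ show that $|U|=|U'|$. If $s\equiv s'$, then
\begin{itemize}
\item[(i)] $s(i)=s(j)$ iff $s'(i)=s'(j)$;
\item[(ii)] $s(i/s(j))\equiv s'(i/s'(j))$;
\item[(iii)] for all $i$ and $r\in U$ there is $r'\in U'$ with $s(i/r)\equiv s'(i/r')$.
\end{itemize}
Here (i) and (ii) follow by considering $\dg_{ij}$ and $\su^i_ja$. If (iii) failed, then for each $r'$ some $a_{r'}\in A$ would hold at $s(i/r)$ and fail at $s'(i/r')$. The element $\cy_i\prod_{r'}a_{r'}$ would then distinguish $s$ from $s'$.

Let $\Gamma\subseteq\alpha$ be finite. Choose $o\in\alpha\setminus\Gamma$ and a set $J\subseteq\alpha\setminus(\Gamma\cup\{o\})$ of size $|U|$ such that $p$ is constant on $J\cup\{o\}$. By (i), so is $p'$. By (iii) we can change $p,p'$ on $J$ to obtain $q\equiv q'$ with $q[J]=U$. By (i), $q'=\pi\circ q$ for a bijection $\pi:U\to U'$, and then $p'=\pi\circ p$ as well. Any $s$ which agrees with $p$ outside $\Gamma$ is obtained from $q$ by first copying values from $J$ into $\Gamma$, and then copying the value at $o$ into $J$. So (ii) gives $s\equiv\pi\circ s$ for all such $s$.

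There are only finitely many bijections $U\to U'$, and the finite subsets of $\alpha$ are directed by inclusion. Hence a single $\pi$ with $p'=\pi\circ p$ satisfies $s\equiv\pi\circ s$ for all $s\in W$. Define $g:C\to\mathcal P(W)$ by $g(y)=\{s:\pi\circ s\in h'(y)\}$. Then $h,g$ form a cocone and $p\in h(b)\cap g(c)$. Lemma \ref{criterion}(2) completes the proof.
\end{proof}

\section{Consequences for Pigozzi's Problem}
\label{conseq}

Theorem \ref{finsup} contradicts Theorem 5.3 of \cite{ss}, so we first examine the variety $U_n$ directly. By Definition 5.1 of \cite{ss}, it consists of the algebras embeddable into products of members of a class $US_n$ of set algebras. We need only two properties of $US_n$.
\begin{itemize}
\item The base of each member has a subset, its {\em core}, such that the core and its complement are the only possible nontrivial unary relations in the algebra (\cite{ss}, Lemma 2.4(1)).
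\item $US_n$ contains the set algebra $C$ generated by $P=\{s\in{}^n\omega:s(0)\in X\}$, where $X\subseteq\omega$ is infinite and coinfinite (\cite{ss}, Theorem 2.6(2) and its proof).
\end{itemize}

\begin{theorem}
\label{unthm}
Let $2\le n<\omega$. Then $U_n$ does not have $SAP$. If $n$ is even, then $U_n$ does not have $AP$.
\end{theorem}

\begin{proof}
Fix $D\in US_n$ and let $h:C\to D$ be a homomorphism. Since $C$ is simple, $h(P)$ is a nontrivial unary relation, so it is the core of $D$ or its complement. Both possibilities give the same value of $h(P\oplus\su^0_1P)$. Hence any two homomorphisms from $C$ into a member of $U_n$ agree on $P\oplus\su^0_1P$. This element is not invariant under all permutations of $\omega$, so it is not in $\Mn(C)$. Thus the span $\Mn(C)\subseteq C,C$ has no strong amalgam in $U_n$.

If $n$ is even, then for the same reason any two such homomorphisms agree on
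\[
x=\delta_n\cdot(P\oplus\su^0_1P\oplus\dots\oplus\su^0_{n-1}P).
\]
But $x$ and $\delta_n-x$ both split the atom $\delta_n$ of $\Mn(C)$. Under $AP$, Lemma \ref{split} and $(\dagger)$ would give an embedding of $C$ into an extension in $U_n$ which sends $x$ to $\delta_n-x$. It would disagree with the inclusion map on $x$.
\end{proof}

The proof in \cite{ss} breaks down in the passage from logic to algebra. The models used there, the strong $U$-structures, are not closed under naming a definable relation: adding a symbol for $P\oplus\su^0_1P$ violates Definition 2.3 of that paper. A variety, on the other hand, must contain the subalgebra generated by this relation. So definability and interpolation theorems for that logic do not transfer to $U_n$.

Naming a single individual gives a correct separation of $AP$ from the two stronger properties.

\begin{theorem}
\label{example}
For each $2\le n<\omega$ there is a finitely axiomatizable subvariety of $RCA_n$ with $AP$ and without $SAP$.
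\end{theorem}

\begin{proof}
Let $C$ now be the set algebra generated by $P=\{s\in{}^n\omega:s(0)=0\}$, and let $V$ be the variety it generates. The elements of $C$ are invariant under the permutations of $\omega$ fixing $0$, so $C$ is finite. A finite algebra of finite type in a congruence distributive variety has a finite equational basis (Baker's Theorem), and the subdirectly irreducible members of the variety it generates are quotients of its subalgebras (J\'onsson's Lemma); see \cite{bs}. So $V$ is finitely axiomatizable, and its simple members are, up to isomorphism, the subalgebras of $C$.

We show that every $y\in C\setminus\Mn(C)$ generates $C$. There is an atom $a$ of $\Mn(C)$ with $0<y\cdot a<a$. The members of $a$ have a common pattern of equalities between coordinates. Choose one coordinate from each class of this pattern, cylindrify $y\cdot a$ along all other coordinates, and intersect with $\delta_n$. This gives $z\in\Sg(\{y\})$ with $0<z<\delta_n$.

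The atoms of $C$ below $\delta_n$ are $e_i=\{s\in\delta_n:s(i)=0\}$ for $i<n$, and the remainder $e_*$. Replacing $z$ by $\delta_n-z$ if necessary, we may assume $z\cdot e_*=0$. Choose $i$ with $e_i\le z$. We have $\delta_n\cdot\cy_ie_*=e_*+e_i$, and $\delta_n\cdot\cy_ie_j=e_j$ for $j\ne i$. Hence $z\cdot\cy_i(\delta_n-z)=e_i$. From $e_i$ we obtain $P$ by cylindrifications and at most one substitution.

Thus the only simple members of $V$ are $\Mn(C)$ and $C$. Every span of these has an amalgam in $C$, so $V$ has $AP$ by Lemma \ref{criterion}(3).

The only nonzero $p\in\Nr_1C$ with $p\cdot\su^0_1p\le\dg_{01}$ is $P$. So there is at most one homomorphism from $C$ into any simple member of $V$. As $P\notin\Mn(C)$, Lemma \ref{beth} shows that $V$ does not have $SAP$.
\end{proof}

We can now collect our results in the main theorem.

\begin{theorem}
\label{mainthm}
Let $\alpha$ be any ordinal.

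(1) A subvariety of $CA_\alpha$ has $SAP$ if and only if it has $SUPAP$.

(2) If $\alpha$ is finite, then only finitely many subvarieties of $CA_\alpha$ have these properties, and each of them is locally finite. If moreover $\alpha\ge2$, then $AP$ is strictly weaker, even for finitely axiomatizable subvarieties of $RCA_\alpha$.

(3) If $\alpha$ is infinite, then for a subvariety $V$ of $CA_\alpha$ each of $AP$, $SAP$ and $SUPAP$ is equivalent to the validity in $V$ of
\[
\prod_{i<j<k}-\dg_{ij}=0\qquad\mbox{for some }k<\omega.
\]
\end{theorem}

\begin{proof}
The implications $SUPAP\Rightarrow SAP\Rightarrow AP$ always hold. So Theorems \ref{infneg} and \ref{infpos} give (3), and with it (1) for infinite $\alpha$. For $1\le\alpha<\omega$, statement (1) follows from Theorem \ref{finsup}, and (2) from Theorems \ref{skel}, \ref{finmany} and \ref{example}. Finally, $CA_0$ is the variety of Boolean algebras. Its two subvarieties are locally finite, and they have $SUPAP$ by Lemma \ref{criterion}(1) and (2), because ultrafilters determine homomorphisms onto the two-element algebra.
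\end{proof}

\end{document}
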